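\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\lk}{\mathrm{lk}}
\newcommand{\Proof}[1]{\medskip\noindent\textsc{Proof of #1.}}
\newcommand{\QED}[1]{\hspace*{\fill} $\square$(#1)\par\medskip}

\begin{document}

\title{Primitive/Seifert-fibered surgeries without seiferters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Dehn surgery, Seifert fiber space, primitive/Seifert position, seiferter, Seifert Surgery Network, changemaker lattice}

\begin{abstract}
We give a two-parameter family of Seifert fibered surgeries on hyperbolic knots which have primitive/Seifert positions but no seiferters. Thus the seiferter conjecture of Miyazaki and Motegi fails for L-space knots of tunnel number one. For a positive proportion of all primes $m$, we obtain a Seifert fiber space which results from $m$--surgery on a knot, but from no surgery with a seiferter on any knot.
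\end{abstract}

\maketitle

\section{Introduction}
\label{section:intro}

Let $K(m)$ be the result of surgery with integral slope $m$ on a knot $K\subset S^3$. If $K(m)$ is a Seifert fiber space, we call $(K,m)$ a \textit{Seifert fibered surgery}. Two explanations for such surgeries have been proposed.

The first is due to Dean \cite{D}, following Berge \cite{Be}. Suppose that $K$ lies on the surface of a genus $2$ Heegaard splitting $S^3=V\cup W$ with surface slope $m$. Write $V[K]$ and $W[K]$ for the results of attaching a $2$--handle along $K$. This is a \textit{primitive/Seifert position} of $(K,m)$ if $V[K]$ is a solid torus and $W[K]$ is Seifert fibered over the disk with two exceptional fibers. The knot then has tunnel number one, so it is strongly invertible.

The second is twisting. A \textit{seiferter} for $(K,m)$ is a trivial knot in $S^3$, disjoint from $K$, which is a fiber of some Seifert fibration of $K(m)$. Twisting along a seiferter changes only the invariants of that fiber. The \textit{Seifert Surgery Network} of Deruelle, Miyazaki and Motegi \cite{DMM1} is the graph whose vertices are Seifert surgeries (degenerate fibrations are allowed), and whose edges are single twists along seiferters or annular pairs of seiferters. It grew out of a conjecture of Miyazaki and Motegi that every Seifert fibered surgery has a seiferter \cite{MM}; see also \cite[Section~3]{MMM}.

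The first explanation does not cover all surgeries \cite{MMM}. It does not even cover all surgeries on strongly invertible knots: Eudave-Mu\~noz, Jasso, Miyazaki and Motegi \cite{EJMM} give a large family of these without primitive/Seifert positions, and trace each member through the network to a trefoil knot. In the other direction, seiferters have been found for Berge's lens surgeries \cite{DMM3} and for Eudave-Mu\~noz's primitive/Seifert families \cite{DEMM}. This suggests that the second explanation might subsume the first.

\begin{question}
\label{question1}
Does every surgery with a primitive/Seifert position have a seiferter? Failing that, can the resulting manifold at least be obtained from some other surgery which has a seiferter?
\end{question}

We answer both parts in the negative. Call a pair of integers $(x,y)$ \textit{admissible} if $x$ and $y$ are odd and coprime, $y\ge3$, $x>2y$, and $11\nmid y$.

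\begin{theorem}
\label{main}
Let $(x,y)$ be admissible, and set
\[
m=22x^2+13xy+2y^2 .
\]
There is a hyperbolic knot $K_{x,y}$ such that $M_{x,y}=K_{x,y}(m)$ is a Seifert fibered L-space over $S^2$ with exceptional fibers of indices $2$, $y$, $11x+4y$, and the following hold.
\begin{enumerate}
\item $(K_{x,y},m)$ has a primitive/Seifert position.
\item $(K_{x,y},m)$ has no seiferter. It is an isolated vertex of the Seifert Surgery Network.
\item If $m$ is a prime congruent to $3$ modulo $4$, then no integral surgery on any knot which yields $M_{x,y}$, with either orientation, has a seiferter. The primes arising in this way have positive lower density among all primes.
\end{enumerate}
\end{theorem}

For example, $(x,y)=(13,3)$ gives the prime $m=4243$ and indices $2,3,155$. By (3), seiferters fail to account not only for all Seifert fibered surgeries, but also for all the manifolds they produce.

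\Proof{Theorem~\ref{main}}
Proposition~\ref{construction} constructs the surgery and proves (1). By Lemma~\ref{lattice}, $M_{x,y}$ is an L-space, and by Proposition~\ref{hyperbolic}, $K_{x,y}$ is hyperbolic. Proposition~\ref{noseiferter} shows that there is no seiferter. Both ends of an edge of the network have seiferters \cite[Section~2]{DMM1}, so (2) follows. Assertion~(3) is Propositions~\ref{allknots} and \ref{density}.
\QED{Theorem~\ref{main}}

The difficulty is that a fiber can be isotoped in $K(m)$ across the dual knot, so it has infinitely many representatives in $S^3-K$. All of them have the same linking number with $K$ modulo $m$. We use Greene's changemaker theorem \cite{G} to bound the linking number of an unknotted representative by $m-2g(K)+1$, where $g(K)$ is the genus (Proposition~\ref{bound}). In our examples this bound is incompatible with the residue class of every fiber.

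Our knots lie on a genus one Seifert surface, as do Berge's knots on the fibers of the trefoil and figure-eight knots. Setting $y=1$ in the formula for $m$ gives the slopes of one of Berge's sporadic families \cite{Be}. The choice of surface was suggested by the way the knot $15n_{43522}$ arises in the work of Baldwin and Sivek \cite{BS}. Berge and Kang have announced a classification of primitive/Seifert knots, and we claim no novelty for the knots themselves. The new assertions are (2) and (3).

We do not settle whether every Seifert fibered surgery on a tunnel number one knot has a primitive/Seifert position \cite[Question~1.3]{EJMM}. Our argument also leaves open the following question, in which the twisting circle need not be a fiber.

\begin{question}
Is there a trivial knot in $S^3-K_{x,y}$ along which infinitely many twists of $(K_{x,y},m)$ are Seifert fibered surgeries?
\end{question}

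\section{Plumbings, changemakers and seiferters}
\label{section:plumbing}

Let $P$ be a negative definite plumbing of disk bundles over spheres along a tree. A vertex is \textit{bad} if its weight is greater than minus its valence. Each vertex $t$ determines a knot $c_t\subset\partial P$, the boundary of a generic disk fiber over its sphere. If the tree is star-shaped with weights at most $-2$, then $\partial P$ is Seifert fibered. In this case $c_t$ is a regular fiber if $t$ is the center, and an exceptional fiber if $t$ is the end of a leg. The index of that exceptional fiber is the absolute value of the determinant of the leg.

A negative definite $4$--manifold $P$ bounded by a rational homology sphere is \textit{sharp} if each spin$^c$ structure $\mathfrak t$ on $\partial P$ has an extension $\mathfrak s$ with $c_1(\mathfrak s)^2+b_2(P)=4d(\partial P,\mathfrak t)$. Here $d$ is the Heegaard Floer correction term.

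\begin{theorem}[Ozsv\'ath--Szab\'o \cite{OS}]
\label{OS}
If $P$ is a negative definite plumbing along a tree without bad vertices, then $P$ is sharp and $\partial P$ is an L-space.
\end{theorem}

Suppose that $K(m)=\partial P$, where $m>0$ and $P$ is simply connected and negative definite. Let $X$ be the trace of the surgery. The closed manifold $Z=P\cup-X$ is negative definite, so Donaldson's theorem identifies $H_2(Z)$, with its form negated, with a standard lattice $\Z^N$. A generator of $H_2(X)$ becomes a vector $\sigma\in\Z^N$ with $\sigma\cdot\sigma=m$. We call it the \textit{surgery vector} of $(K,m,P)$. It is well defined up to permuting coordinates and changing their signs. Write $|\sigma|_1$ for the sum of the absolute values of its entries.

\begin{theorem}[{Greene \cite[Section~3]{G}}]
\label{Greene}
Assume in addition that $P$ is sharp and $K(m)$ is an L-space. Arrange the entries of $\sigma$ so that $0\le\sigma_1\le\dots\le\sigma_N$. Then
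\[
\sigma_i\le 1+\sigma_1+\dots+\sigma_{i-1}\quad\text{for all } i,
\]
and $2g(K)=m-|\sigma|_1$.
\end{theorem}

We apply this theorem to the knot obtained by twisting $K$ once.

\begin{proposition}
\label{bound}
Let $P$ be a negative definite plumbing along a tree without bad vertices. Suppose that $K(m)=\partial P$ with $m>0$, and let $\sigma$ be the surgery vector. Let $t$ be a vertex whose weight is strictly less than minus its valence. If a trivial knot $c\subset S^3-K$ is isotopic to $c_t$ in $K(m)$, then
\[
|\lk(K,c)|\le|\sigma|_1+1=m-2g(K)+1 .
\]
\end{proposition}

\Proof{Proposition~\ref{bound}}
Set $w=|\lk(K,c)|$. Let $C$ be the cobordism obtained from $K(m)\times I$ by attaching a $2$--handle along $c$ with framing $-1$, measured in $S^3$. Blowing down $c$ gives
\[
X\cup C=X_1\,\#\,\overline{\mathbb{CP}}{}^2 ,
\]
where $X_1$ is the trace of $(m+w^2)$--surgery on the twisted knot $K_1$.

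On the other hand, $P_1=P\cup C$ is the plumbing obtained by joining a new leaf, of some integral weight, to $t$. Its boundary is $K_1(m+w^2)$. Put $Z_1=P_1\cup-X_1$.

\begin{claim}
\label{claim}
$Z_1$ is negative definite, and the surgery vector of $(K_1,m+w^2,P_1)$ is $(\sigma,w)$.
\end{claim}

\Proof{Claim~\ref{claim}}
The manifold
\[
Z^+=P\cup C\cup-C\cup-X=Z_1\,\#\,\mathbb{CP}^2
\]
is obtained from $Z$ by surgery on the circle $c$. Let $S\in H_2(Z^+)$ be the class of the double of the cocore of the handle in $C$. Then $S\cdot S=0$ and $H_2(Z)\cong S^\perp/\Z S$. Let $E$ generate the homology of the $\mathbb{CP}^2$ summand, and let $\Sigma$ generate $H_2(-X)$. With suitable orientations,
\[
E\cdot E=E\cdot S=1,\qquad \Sigma\cdot S=0,\qquad \Sigma\cdot E=w .
\]

The span of $E$ and $S$ is unimodular. Its orthogonal complement $L$ maps isometrically onto $S^\perp/\Z S=H_2(Z)$, and $\Sigma-wS\in L$ maps to $\sigma$. Furthermore,
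\[
H_2(Z_1)=E^\perp=L\oplus\Z(E-S),\qquad (E-S)\cdot(E-S)=-1 .
\]
A generator of $H_2(-X_1)$ is $\Sigma-wE=(\Sigma-wS)-w(E-S)$. This proves the claim.
\QED{Claim~\ref{claim}}

In particular $P_1$ is negative definite, so its new leaf has weight at most $-1$ and is not bad. By the assumption on $t$, no other vertex of $P_1$ is bad. Theorems~\ref{OS} and \ref{Greene} therefore apply to $(\sigma,w)$, and give $w\le|\sigma|_1+1$. Applied to $\sigma$, they give $|\sigma|_1=m-2g(K)$.
\QED{Proposition~\ref{bound}}

\section{Primitive/Seifert-fibered surgeries with no seiferters}
\label{section:examples}

Throughout this section $(x,y)$ is admissible, and
\[
m=22x^2+13xy+2y^2,\qquad B=11x+4y,\qquad w_0=11x+3y .
\]
Note that $x\ge7$, that $m$ is odd, and that $2,y,B$ are pairwise coprime. We have
\begin{equation}
\label{identities}
11m=2B^2-3yB+2y^2=2w_0^2+yw_0+y^2 .
\end{equation}
Since $\gcd(w_0,y)=\gcd(11x,y)=1$, it follows that $w_0$ is a unit modulo $m$.

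Subsection~\ref{sub:knots} constructs the knots, and Subsection~\ref{sub:lattice} finds their surgery vectors. Subsection~\ref{sub:seiferter} excludes seiferters, and Subsection~\ref{sub:hyperbolic} deduces hyperbolicity.

\subsection{Seifert fibered surgeries on the knots $K_{x,y}$}
\label{sub:knots}

Take two open books with annulus pages whose monodromies are the square and the cube of a right-handed Dehn twist. Their total spaces are lens spaces of orders $2$ and $3$, and the cores $a$, $b$ of the pages are cores of Heegaard solid tori. Their Murasugi sum is an open book on the connected sum $Y$ of these lens spaces. Its page $F$ is a once-punctured torus on which $a$ and $b$ meet once.

Write $Y$ as $F\times[0,2]$ with $(p,2)$ identified with $(\varphi(p),0)$, and with $\partial F\times[0,2]$ collapsed onto the binding. We may orient $a$, $b$ and the base circle so that $\varphi$ acts on $H_1(F)=\Z a\oplus\Z b$ by
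\[
\varphi_*=\begin{pmatrix}1&2\\0&1\end{pmatrix}\begin{pmatrix}1&0\\-3&1\end{pmatrix}
=\begin{pmatrix}-5&2\\-3&1\end{pmatrix}.
\]
Let $\langle\ ,\ \rangle$ be the intersection form on $H_1(F)$, normalized by $\langle a,b\rangle=1$. Choose simple closed curves $f\subset F\times\{\frac12\}$ and $K\subset F\times\{0\}$ with
\[
[f]=a-b,\qquad [K]=(x+y)a-xb .
\]

Orient the meridian $\mu$ of $f$ so that, in $F\times[0,1]-f$, a curve of class $u$ at level $1$ is homologous to $u+\langle f,u\rangle\mu$, with $u$ taken at level $0$. Let $\lambda$ be the longitude of $f$ given by the page. Let $Y'$ be the result of surgery on $f$ with slope $\lambda-2\mu$, and let $f^*\subset Y'$ be the dual knot.

\begin{lemma}
\label{sphere}
$Y'$ is the $3$--sphere. In it, the page framing of $K$ is $\pm m$, and $\lk(K,f^*)=\pm w_0$.
\end{lemma}

\Proof{Lemma~\ref{sphere}}
The curve $f$ is obtained by smoothing the crossing of $a$ and $b$, so it is the connected sum of these two knots. Its exterior in $Y$ is thus the union of two solid tori along an annulus. The core of this annulus is a meridian of $f$, and it winds $2$ and $3$ times in the two solid tori. Hence the exterior is Seifert fibered over the disk with two exceptional fibers, and $\mu$ is a regular fiber. The slope $\lambda-2\mu$ meets $\mu$ once, so $Y'$ has Heegaard genus at most one.

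Push $K$ to level $\frac14$, and let $\nu$ be its meridian, oriented by the same rule as $\mu$. Then $H_1(Y'-K)$ is generated by $a,b$ (at level $0$), $\mu$ and $\nu$. The relations are
\[
u+\langle K,u\rangle\nu+\langle f,u\rangle\mu=\varphi_*(u)\quad(u=a,b),
\qquad [f]+\langle K,f\rangle\nu-2\mu=0 .
\]
Explicitly,
\[
6a+3b+\mu+x\nu=0,\qquad 2a=\mu+(x+y)\nu,\qquad a-b=2\mu+y\nu .
\]
These are equivalent to
\[
a=(6x+2y)\nu,\qquad b=-(16x+5y)\nu,\qquad \mu=(11x+3y)\nu .
\]
Setting $\nu=0$ gives $H_1(Y')=0$, so $Y'\cong S^3$. The page longitude of $K$ has class $(x+y)a-xb=m\nu$. Finally, $\mu$ is a longitude of $f^*$, and $\mu=w_0\nu$.
\QED{Lemma~\ref{sphere}}

Orient $Y'=S^3$ so that the page framing of $K$ is $+m$, and denote this knot by $K_{x,y}$.

\begin{proposition}
\label{construction}
$(K_{x,y},m)$ has a primitive/Seifert position. The manifold $M_{x,y}=K_{x,y}(m)$ is Seifert fibered over $S^2$ with exceptional fibers of indices $2,y,B$, and $f^*$ is the fiber of index $2$.
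\end{proposition}

\Proof{Proposition~\ref{construction}}
Let $V=F\times[1,2]$, and let $W$ be the result of the above surgery on $f$ in $F\times[0,1]$. A nonseparating curve in $F$ is a core of the handlebody $F\times I$. Hence $W$ is a handlebody, $S^3=V\cup W$ is a genus $2$ Heegaard splitting, and $V[K]$ is a solid torus. The surface slope of $K$ is $m$.

Let $T$ be the torus obtained by capping off $F$. Then $W[\partial F]$ is obtained from $T\times[0,1]$ by surgery on $f$. Fiber the exterior of $f$ in $T\times[0,1]$ by level curves parallel to $f$. The surgery slope meets the fiber $\lambda$ twice, so $W[\partial F]$ is Seifert fibered over the annulus with one exceptional fiber $f^*$, of index $2$.

In $\partial W[K]$ the curve $\partial F$ bounds a disk. Attaching a $2$--handle along it and capping off the resulting sphere therefore does not change $W[K]$. Reordering the handles, we see that $W[K]$ is the Dehn filling of $W[\partial F]$ along $K\subset T\times\{0\}$. In the same way, $V[K]$ fills $T\times\{1\}$ along $\varphi^{-1}(K)$. We compute
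\[
\varphi_*^{-1}[K]=(3x+y)a+(8x+3y)b,\qquad
\langle f,K\rangle=y,\qquad \langle f,\varphi^{-1}(K)\rangle=B .
\]
Thus $W[K]$ is fibered over the disk with indices $2,y$, and $K(m)=V[K]\cup W[K]$ is fibered over $S^2$ with indices $2,y,B$.
\QED{Proposition~\ref{construction}}

\subsection{The surgery vector}
\label{sub:lattice}

A sequence of vectors is a \textit{chain} if consecutive terms have inner product $\pm1$ and all other pairs of distinct terms are orthogonal. Write $[u_i,\dots,u_j]$ for the Gram determinant of a chain, and give the empty chain determinant $1$. The next lemma is the familiar lattice form of the Euclidean algorithm.

\begin{lemma}
\label{Euclid}
For any coprime positive integers $x,y$, there are a vector $\rho\in\Z^n$ and chains $u_0,\dots,u_r$ and $v_0,\dots,v_s$ in $\Z^n$, where $n=r+s+1$, with the following properties.
\begin{enumerate}
\item The entries of $\rho$ are positive, one of them is $1$, $\rho\cdot\rho=xy$, and $|\rho|_1=x+y-1$.
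\item $u_0\cdot v_0=1$, and $u_i\cdot v_j=0$ for $(i,j)\ne(0,0)$. For $i,j\ge1$ we have $u_i\cdot u_i\ge2$ and $v_j\cdot v_j\ge2$.
\item $\rho\cdot u_0=x$, $\rho\cdot v_0=y$, and $\rho$ is orthogonal to the other $u_i$ and $v_j$.
\item $[u_0,\dots,u_r]=[v_1,\dots,v_s]=x$ and $[v_0,\dots,v_s]=[u_1,\dots,u_r]=y$.
\end{enumerate}
\end{lemma}

\Proof{Lemma~\ref{Euclid}}
For $(1,1)$ take $n=1$ and $\rho=u_0=v_0=1$. By symmetry it suffices to pass from $(x,y)$ to $(x+y,y)$. Adjoin a new unit vector $e$, replace $\rho$ by $\rho+ye$, and use the chains
\[
u_0+e,\ u_1,\dots,u_r\qquad\text{and}\qquad e,\ v_0-e,\ v_1,\dots,v_s .
\]
Properties (1)--(3) are immediate. Expanding along the first row gives
\[
[u_0+e,u_1,\dots,u_r]=[v_0-e,v_1,\dots,v_s]=x+y
\]
and $[e,v_0-e,v_1,\dots,v_s]=(x+y)-x=y$, which proves (4).
\QED{Lemma~\ref{Euclid}}

Adjoin four orthonormal vectors $p_1,\dots,p_4$ to $\Z^n$, and put
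\[
\sigma=\rho+xp_1+xp_2+(2x+y)p_3+(4x+y)p_4 .
\]
This is a primitive vector, and
\begin{equation}
\label{norms}
\sigma\cdot\sigma=m,\qquad |\sigma|_1+1=9x+3y .
\end{equation}
Define also
\[
z=u_0-p_1,\quad \alpha=p_1-p_2,\quad \gamma=p_1+p_2+p_3-p_4,\quad \delta=v_0+p_1+p_2-p_3 .
\]

\begin{lemma}
\label{lattice}
The lattice $\Lambda=\sigma^\perp\subset\Z^{n+4}$ is the negative of the intersection lattice of a star-shaped plumbing $P$ with center $z$ and legs
\[
(\alpha),\qquad (u_1,\dots,u_r),\qquad (\gamma,\delta,v_1,\dots,v_s).
\]
The central weight is at most $-4$, and the other weights are at most $-2$. Moreover $M_{x,y}\cong\pm\partial P$, so $M_{x,y}$ is an L-space.
\end{lemma}

\Proof{Lemma~\ref{lattice}}
By Lemma~\ref{Euclid}, the $n+3$ listed vectors are orthogonal to $\sigma$. Two distinct ones have inner product $\pm1$ if they are adjacent in the star, and $0$ otherwise. Since the graph is a tree, these signs are immaterial. The vectors on the legs have square at least $2$. Also
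\[
z\cdot z=u_0\cdot u_0+1=\frac xy+\frac{[u_2,\dots,u_r]}{y}+1>3 .
\]

We have $[\delta,v_1,\dots,v_s]=3x+y$. Thus the legs have determinants $2$, $y$ and $4(3x+y)-x=B$. The whole star has determinant
\[
2yB\Bigl(\frac xy+1-\frac12-\frac{3x+y}{B}\Bigr)=m .
\]
Since $\sigma^\perp$ also has determinant $m$, the listed vectors form a basis of it.

Both $M_{x,y}$ and $\partial P$ are Seifert fibered over $S^2$ with indices $2,y,B$ and have first homology of order $m$. Their Euler numbers are therefore $\pm m/(2yB)$. When the indices are pairwise coprime, the Euler number determines the Seifert invariants. Hence $M_{x,y}\cong\pm\partial P$, and Theorem~\ref{OS} applies.
\QED{Lemma~\ref{lattice}}

We next identify $\sigma$ as a surgery vector. For use in Section~\ref{section:prime} we allow an arbitrary knot.

\begin{lemma}
\label{gluing}
Suppose that $J(m)=\varepsilon\,\partial P$ for a knot $J\subset S^3$ and a sign $\varepsilon$. Let $w_1$ be the linking number of $J$ with a knot in $S^3-J$ which is isotopic in $J(m)$ to the fiber of index $2$. Then
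\begin{equation}
\label{square}
\varepsilon w_1^2\equiv w_0^2\pmod m .
\end{equation}
If $w_1\equiv\pm w_0\pmod m$, then $\varepsilon=1$ and the surgery vector of $(J,m,P)$ is $\sigma$.
\end{lemma}

\Proof{Lemma~\ref{gluing}}
The vector $\xi_0=p_2+p_3+2p_4$ satisfies $\xi_0\cdot\alpha=-1$ and $\xi_0\cdot\sigma=w_0$, and it is orthogonal to all other vertices of $P$. Thus
\[
\xi_0=\theta+\frac{w_0}{m}\,\sigma ,
\]
where $\theta\in\Lambda\otimes\mathbb Q$ is determined by its inner products with the vertices.

Let $X$ be the trace of the surgery on $J$. Let $L$ be the second homology of the closed manifold $P\cup(-\varepsilon X)$, with its form negated. This unimodular lattice contains $\Lambda\oplus\Z\Sigma$ with index $m$, where $\Sigma$ generates $H_2(X)$ and $\Sigma\cdot\Sigma=\varepsilon m$.

The fiber of index $2$ is $c_\alpha$. It bounds a disk fiber in $P$, and its representative in $S^3-J$ bounds a Seifert surface pushed into the $0$--handle of $X$. Together these give a class $\xi\in L$. With suitable orientations,
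\[
\xi=\theta\pm\frac{w_1}{m}\,\Sigma .
\]
Hence $\xi\cdot\xi-\xi_0\cdot\xi_0=(\varepsilon w_1^2-w_0^2)/m$ is an integer, which is \eqref{square}.

Suppose that $w_1\equiv\pm w_0$. Since $w_0$ is a unit modulo $m$ and $m>2$, \eqref{square} forces $\varepsilon=1$. Also $\xi$ has order $m$ modulo $\Lambda\oplus\Z\Sigma$, so $L$ is generated by $\Lambda$, $\Sigma$ and $\xi$. Likewise $\Z^{n+4}$ is generated by $\Lambda$, $\sigma$ and $\xi_0$. For a suitable sign, the isometry which fixes $\Lambda$ and sends $\Sigma$ to $\pm\sigma$ sends $\xi$ into $\xi_0+\Z\sigma$. It therefore carries $L$ onto $\Z^{n+4}$.
\QED{Lemma~\ref{gluing}}

\subsection{Nonexistence of seiferters}
\label{sub:seiferter}

\begin{proposition}
\label{noseiferter}
Let $J$ and $w_1$ be as in Lemma~\ref{gluing}, with $w_1\equiv\pm w_0\pmod m$. Then $(J,m)$ has no seiferter. In particular, $(K_{x,y},m)$ has no seiferter.
\end{proposition}

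\Proof{Proposition~\ref{noseiferter}}
The second assertion follows from the first by Lemma~\ref{sphere}, Proposition~\ref{construction} and Lemma~\ref{lattice}.

Suppose that $c$ is a seiferter for $(J,m)$, and set $w=|\lk(J,c)|$. The base orbifold $S^2(2,y,B)$ is hyperbolic, so $J(m)$ is aspherical. Consequently it has no degenerate fibration, since a manifold with such a fibration is a connected sum of manifolds of Heegaard genus at most one. Its Seifert fibration is unique up to isotopy \cite{Sco,BO}.

Thus $c$ is isotopic in $J(m)$ to $c_t$, where $t$ is the center of $P$ or the end of a leg. By Lemma~\ref{lattice}, each of these four vertices satisfies the hypothesis of Proposition~\ref{bound}. That proposition, Lemma~\ref{gluing} and \eqref{norms} give
\begin{equation}
\label{wbound}
0\le w\le 9x+3y .
\end{equation}

Linking number with $J$ induces an isomorphism $H_1(J(m))\to\Z/m$. A regular fiber is homologous to $k$ times an exceptional fiber of index $k$. Hence a regular fiber has class $\pm h$, where
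\[
h=2w_0=22x+6y=2B-2y .
\]
We examine the fibers in turn, using $x\ge7$, $y<x/2$ and $m>22x^2$.

\smallskip
\textit{Case 1: $c$ is a regular fiber or has index $2$.}
Then $w\equiv\pm h$ or $w\equiv\pm w_0\pmod m$. But \eqref{wbound} gives $0\le w<w_0<h$ and $w+h\le31x+9y<m$. This is impossible.

\smallskip
\textit{Case 2: $c$ has index $y$.}
Then $yw\equiv\pm h\pmod m$. Since $yw+h<6x^2+25x<m$, we must have $yw=h$, so $y$ divides $22x$. This contradicts admissibility.

\smallskip
\textit{Case 3: $c$ has index $B$.}
Then $Bw=km+\eta h$ for an integer $k$ and a sign $\eta$. We have
\[
|k|m\le B(9x+3y+2)<13x\Bigl(\frac{21}{2}x+2\Bigr)<7m ,
\]
so $|k|\le6$. Multiply the equation $Bw=km+\eta h$ by $11$ and reduce modulo $B$. By \eqref{identities},
\[
2y(ky-11\eta)\equiv0\pmod B .
\]
Now $2y$ is coprime to $B$, and $|ky-11\eta|\le6y+11<B$. Hence $ky=11\eta$, which again contradicts admissibility.
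\QED{Proposition~\ref{noseiferter}}

\subsection{Hyperbolicity of $K_{x,y}$}
\label{sub:hyperbolic}

\begin{proposition}
\label{hyperbolic}
$K_{x,y}$ is a hyperbolic knot.
\end{proposition}

\Proof{Proposition~\ref{hyperbolic}}
The manifold $M=M_{x,y}$ is irreducible and is not a lens space, so $K=K_{x,y}$ is nontrivial. Since $M$ has three exceptional fibers over $S^2$ and finite first homology, it contains no incompressible torus.

Suppose that $K$ is not hyperbolic. By Thurston's theorem it is a torus knot or a satellite knot. In the latter case, since $K$ has tunnel number one, it has a torus knot as a companion \cite{MS}. In both cases $K$ lies in a tubular neighborhood $U$ of a nontrivial torus knot, and in no ball in $U$. Let $U'$ be the result of the surgery on $K$ in $U$.

If $U'$ were reducible, then $K$ would be cabled and $U'$ would have a lens space summand \cite{Sch}. The same would hold for $M$, which is impossible. So $U'$ is irreducible. Its boundary is compressible because $M$ contains no incompressible torus, and hence $U'$ is a solid torus.

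Since $M$ is irreducible, the meridian of $U'$ is not a fiber of the torus knot exterior $S^3-\mathrm{int}\,U$. The fibration of this exterior therefore extends over $M$. Its exceptional fibers are trivial knots in $S^3$, so they are seiferters. This contradicts Proposition~\ref{noseiferter}.
\QED{Proposition~\ref{hyperbolic}}

\section{Seifert fiber spaces not obtained from surgeries with seiferters}
\label{section:prime}

For suitable prime slopes, the hypothesis of Proposition~\ref{noseiferter} holds for every knot.

\begin{proposition}
\label{allknots}
Let $(x,y)$ be admissible, and suppose that $m$ is a prime with $m\equiv3\pmod4$. If $J(m')\cong\pm M_{x,y}$ for a knot $J\subset S^3$ and an integer $m'$, then $(J,m')$ has no seiferter.
\end{proposition}

\Proof{Proposition~\ref{allknots}}
First homology gives $m'=\pm m$. Taking the mirror image if necessary, assume that $m'=m$. Then $J(m)=\varepsilon\,\partial P$ for some sign $\varepsilon$, and $\varepsilon w_1^2\equiv w_0^2\not\equiv0\pmod m$ by \eqref{square}. Since $-1$ is not a square modulo $m$, we have $\varepsilon=1$. Since $m$ is prime, $w_1\equiv\pm w_0$. Now apply Proposition~\ref{noseiferter}.
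\QED{Proposition~\ref{allknots}}

\begin{proposition}
\label{density}
The primes $m\equiv3\pmod4$ of the form $22x^2+13xy+2y^2$ with $(x,y)$ admissible have positive lower density among all primes.
\end{proposition}

\Proof{Proposition~\ref{density}}
The form is positive definite of discriminant $-7$. Since $\mathbb Q(\sqrt{-7})$ has class number one, it is the norm form of the ring of integers of this field in a suitable basis. The pairs $(x,y)\equiv(1,3)\pmod4$ form an invertible residue class modulo $4$, on which the norm is congruent to $3$.

By Hecke's theorem \cite{H}, the prime elements of an imaginary quadratic field of class number one are jointly equidistributed in argument and in invertible residue classes. Hence the number of prime elements in our class with $0<2y<x<3y$ and norm at most $R$ is asymptotic to a positive multiple of $R/\log R$. All but $O(\sqrt R)$ of them have prime norm, and each rational prime is the norm of at most four elements.

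Finally, such a pair with prime norm $m$ is admissible. Indeed $x,y$ are odd and $y\ge3$, while $\gcd(x,y)>1$ or $11\mid y$ would give a proper factor of $m$.
\QED{Proposition~\ref{density}}

\end{document}
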